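\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{f}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\kbar}{\bar{k}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
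\newcommand{\sX}{\mathscr{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CGr}{\mathrm{CGr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Tate conjecture for Gushel--Mukai varieties]{A short proof of the Tate conjecture for even dimensional Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Moonen proved the Tate conjecture for Gushel--Mukai fourfolds and sixfolds over finitely generated fields of characteristic $p\geq 5$. We give a short proof that treats the two dimensions together and works for every odd~$p$. The main step shows, by means of a one-parameter group of Hecke operators, that the relevant Tate classes are spanned by endomorphisms of a Kuga--Satake variety that lift to characteristic~$0$. This replaces Madapusi Pera's crystalline theory of special endomorphisms. A monodromy argument due to Hamacher, Yang and Zhao then produces liftings of the Gushel--Mukai variety itself.
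\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gr\subset\PP(\wedge^2V_5)$ be the Grassmannian of $2$-planes in a $5$-dimensional space, and let $\CGr\subset\PP^{10}$ be the cone over it. A Gushel--Mukai (GM) variety of dimension~$n$ over a field~$k$ is a smooth $n$-dimensional variety which, after a finite separable extension of~$k$, is cut out in~$\CGr$ by $6-n$ linear equations and one quadratic equation. For $n=4$ and $n=6$, the part of the cohomology that does not come from~$\Gr$ has rank~$22$ and is of K3 type.

For an $\ell$-adic Galois representation~$V$, let $\Tate(V)$ be the space of vectors with open stabilizer. For an $F$-isocrystal $(V,\phi)$ over a finite field~$k$, let $\Tate(V)$ be the union of the spaces $(V\otimes K_0(k'))^{\phi=1}$ over the finite extensions~$k'$ of~$k$, where $K_0(k')=W(k')[1/p]$. We prove the following theorem, which for $p\geq 5$ is the main result of Fu and Moonen~\cite{FM}.

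\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, $k$ a finitely generated extension of~$\FF_p$, and $Y/k$ a GM variety of dimension $4$ or~$6$.
\begin{enumerate}
\item\label{main:l} For every prime $\ell\neq p$, the Galois representation $H^\bullet(Y_{\kbar},\QQ_\ell)$ is semisimple, and for all~$i$ the cycle class map
\[
\CH^i(Y_{\kbar})\otimes\QQ_\ell\to\Tate\bigl(H^{2i}(Y_{\kbar},\QQ_\ell(i))\bigr)
\]
is onto.
\item\label{main:p} If $k$ is finite, then for all~$i$ the same holds for
\[
\CH^i(Y_{\kbar})\otimes\QQ_p\to\Tate\bigl(H^{2i}_{\crys}(Y/K_0(k))(i)\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{}\label{ss:earlier}
The existing approaches follow Madapusi Pera's work on K3 surfaces \cite{MP15}, \cite{MP16}. One constructs a period map $\iota$ from a parameter space~$\sM$ to the integral model~$\sS$ of a Shimura variety, which carries a Kuga--Satake abelian scheme. One then invokes two theorems on ``special'' endomorphisms, a notion that is defined in characteristic~$p$ by crystalline cohomology:
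\begin{enumerate}[label=(\alph*)]
\item special endomorphisms span the Tate classes;
\item the locus to which a special endomorphism deforms is given by one equation.
\end{enumerate}
It remains to lift each special endomorphism to a point of~$\sM$ of characteristic~$0$, where the Hodge conjecture is known.

Fu and Moonen do this for sixfolds by proving that $\iota$ is smooth. This takes extensive computations of coherent cohomology in characteristic~$p$, a computer search, and integral $p$-adic Hodge theory. They reach fourfolds through Lagrangian data and an isomorphism of Chow motives from~\cite{FM1}. Hamacher, Yang and Zhao~\cite{HYZ} (see also~\cite{GY}), developing an idea of Deligne~\cite{De81}, found that smoothness of the period map can be avoided. By~(b), a special endomorphism that does not lift must deform along the whole special fibre of~$\sM$, and this can be ruled out by monodromy. They point out that their method applies to GM varieties, and that an earlier version of their paper discussed them. We have not seen that discussion, and so we claim no priority for the case $p=3$.

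\subsection{}
We keep the monodromy argument of~\cite{HYZ}, but we use neither (a) nor~(b). Instead, we consider from the start only endomorphisms that lift to a point of~$\sS$ of characteristic~$0$. For these, a substitute for~(b) is immediate: in characteristic~$0$ they deform along a divisor, by Hodge theory, and the closure of a divisor in the regular scheme~$\sS$ is locally principal (Lemma~\ref{lem:divisor}).

The main point is that they already span the Tate classes, provided that their $\ell$-adic span contains an isotropic vector~$e$ (Theorem~\ref{thm:span}). Indeed, a nonzero Tate class~$w$ orthogonal to this span would give Hecke operators $1+tew$, for $t\in\QQ_\ell$, that move our point to infinitely many different points, whereas the theorem of Tate and Zarhin allows only finitely many. We obtain~$e$ by adding five constant classes to the cohomology of the GM variety. The argument is the same for all~$\ell$ and all finitely generated fields.

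There is a second simplification. In \cite{FM} and~\cite{HYZ} the period map is descended to a number field by means of motives and absolute Hodge classes. Here the descent comes from Schur's lemma (Section~\ref{sec:period}).

\subsection{}
The two substantial arithmetic inputs are Kisin's theorem on integral models and the Tate--Zarhin theorem, stated as Theorems \ref{thm:kisin} and~\ref{thm:TZ}. Both also underlie the earlier proofs. No result of \cite{FM} or~\cite{FM1} is used, and we do not recover the finer results of~\cite{FM} on vector fields and on the smoothness of the period map.

Several ideas are borrowed. Counting isogenous abelian varieties goes back to Tate~\cite{Ta}, and was brought to Shimura varieties by Kisin~\cite{Ki17}. Madapusi Pera's proof of~(a) combines it with the device of enlarging the lattice, which we take from him. That a failure of the Tate conjecture should contradict a finiteness statement is also the theme of~\cite{LMS}. The use of monodromy to descend the Kuga--Satake construction is due to Deligne~\cite{De72} and Andr\'e~\cite{An}.

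Finally, a proof of the Tate conjecture for all abelian varieties over finite fields has recently been announced; see Milne's report~\cite{Mi}. We do not use it. To apply it to GM varieties over finite fields one would still need an algebraic correspondence with the Kuga--Satake variety.

\section{The family of Gushel--Mukai varieties}\label{sec:family}

\subsection{}
We fix an odd prime~$p$, a prime $\ell\neq p$, and $n\in\{4,6\}$. Let $x$ be a geometric point of a scheme of finite type over~$\Zp$. We write $\sO_x$ for the strictly henselian local ring at~$x$. A lisse sheaf is constant on $\Spec(\sO_x)$, and we use this to identify its fibres at all geometric points of $\Spec(\sO_x)$. Tate classes in the fibre at~$x$ are taken with respect to the Galois group of the residue field of the underlying point. A finitely generated extension of that field gives the same Tate classes.

\subsection{}\label{ss:M}
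Consider the affine space over~$\Zp$ of tuples $(l_1,\dots,l_{6-n},q)$, where the $l_i$ are linear forms and $q$ is a quadratic form on~$\PP^{10}$. Let $\sM$ be the open subscheme where the common zero scheme of these forms in~$\CGr$ misses the vertex and is smooth of dimension~$n$. We get a smooth projective family $\sX\to\sM$, and projection from the vertex gives a morphism $\gamma\colon\sX\to\Gr$.

If such a zero scheme contains the vertex, its tangent space there has dimension at least $10-(7-n)>n$. So every GM variety of dimension~$n$ in characteristic~$p$ is a fibre of~$\sX$, after a finite extension of the base field.

\subsection{}\label{ss:P}
Let $X$ be a complex fibre. By \cite[Propositions 3.1 and~3.4]{DK}, the integral cohomology of~$X$ is torsion-free, $\gamma^*$ is bijective in degrees~$<n$, and the nonzero Hodge numbers of $H^n(X)(n/2)$ are $h^{1,-1}=h^{-1,1}=1$ and $h^{0,0}=22$. By hard Lefschetz, $\gamma^*$ is rationally surjective in degrees~$>n$.

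The Schubert classes $\sigma_3$ and~$\sigma_{2,1}$ form an orthonormal basis of $H^6(\Gr,\ZZ)$, multiplication by~$\sigma_1$ maps $H^4(\Gr,\ZZ)$ isomorphically onto $H^6(\Gr,\ZZ)$, and $\gamma_*[X]=2\sigma_1^{6-n}$. Hence $\gamma^*H^n(\Gr,\ZZ)$ is a lattice of rank~$2$ and discriminant~$4$. Let $P$ be its orthogonal complement in $H^n(X,\ZZ(n/2))$, equipped with $(-1)^{n/2}$ times the intersection form. The discriminant of~$P$ divides~$4$. The elements of~$P$ are primitive, because $H^{n-2}(X)$ comes from~$\Gr$, so the Hodge--Riemann relations show that $P$ has signature $(20,2)$.

As $X$ varies we obtain a polarized variation of Hodge structure~$\bP_\B$ on~$\sM_\CC$. The same construction in \'etale cohomology gives a sheaf $\bP_{\Zhat}=\prod_r\bP_{\ZZ_r}$ on~$\sM_\QQ$, whose components at the primes $r\neq p$ are lisse on all of~$\sM$. Put $\bP_\ell=\bP_{\ZZ_\ell}\otimes\QQ$. By smooth and proper base change, for every geometric point~$m$ of~$\sM$ we have
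\begin{equation}\label{eq:dec}
H^\bullet(\sX_m,\QQ_\ell)=\gamma^*H^\bullet(\Gr,\QQ_\ell)\oplus\bP_{\ell,m}(-n/2).
\end{equation}

The next result is known; see \cite{CM} for fourfolds and \cite{FM1} for sixfolds. We include a uniform proof, in the spirit of~\cite{Vi}, using a quadric fibration from \cite[\S2.3]{DK}.

\begin{proposition}\label{prop:hodge}
The Hodge conjecture holds for every complex fibre~$X$ of~$\sX$.
\end{proposition}

\begin{proof}
For a complex variety~$T$, possibly singular, reducible or noncompact, let $\mathsf{W}_i(T)$ be the part of lowest weight~$-2i$ in the Borel--Moore homology $H_{2i}(T,\QQ)$. It is a polarizable pure Hodge structure. Call $T$ \emph{good} if, for all~$i$, the Hodge classes in $\mathsf{W}_i(T)$ are classes of cycles with rational coefficients. For $T'\subset T$ closed, the sequence
\[
\mathsf{W}_i(T')\to\mathsf{W}_i(T)\to\mathsf{W}_i(T\setminus T')\to0
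\]
is exact, and a proper surjection induces a surjection on~$\mathsf{W}_i$; see \cite[\S7]{Ja}. Taking Hodge classes is exact on polarizable Hodge structures. Thus open subsets and proper images of good varieties are good, and $T$ is good if $T'$ and $T\setminus T'$ are. The Hodge conjecture holds for smooth projective varieties of dimension~$\leq3$, and hence for their products with projective spaces. By resolution of singularities, $B\times\Aff^r$ is therefore good whenever $\dim B\leq3$.

Choose a hyperplane $V_4\subset V_5$ and put
\[
X'=\bigl\{(x,[v])\in X\times\PP(V_4)\bigm| v\in\gamma(x)\bigr\}.
\]
Every $2$-plane meets~$V_4$, so $X'\to X$ is onto, and it suffices to show that $X'$ is good. The fibre of~$X'$ over~$[v]$ is the intersection of~$X$ with the linear space $\PP(\CC\oplus(v\wedge V_5))\subset\CGr$. It is therefore a quadric in a linear space, or a linear space. Over an algebraically closed field, such a variety (with its reduced structure) is paved by affine spaces: if the equation is $x_0x_1+q'(x_2,\dots)=0$, remove the affine space $x_0\neq0$ and use induction. Spreading out such a paving, we see that each irreducible subvariety of $\PP(V_4)=\PP^3$ has a dense open subset~$B$ with a finite cover~$B'$ over which $X'$ is paved by varieties $B'\times\Aff^r$. So $X'|_B$ is good, and noetherian induction finishes the proof.
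\end{proof}

\section{Monodromy}\label{sec:monodromy}

\begin{proposition}\label{prop:mon}
\begin{enumerate}
\item\label{mon:0} Every subgroup of finite index in $\pi_1(\sM(\CC))$ acts irreducibly on~$P_\CC$.
\item\label{mon:p} If $\eta$ is a geometric generic point of~$\sM_{\FF_p}$, then $\Tate(\bP_{\ell,\eta})=0$.
\end{enumerate}
\end{proposition}

We deduce both parts from a single Lefschetz pencil. The passage to characteristic~$p$ is as in~\cite{HYZ}.

\subsection{}
For $n=6$ let $Z=\Gr$, and for $n=4$ let $Z\subset\Gr$ be the hyperplane section $x_{12}+x_{34}=0$. In both cases $Z$ is smooth over~$\Zp$. In the affine space of quadratic forms~$q$ on $\wedge^2V_5$, let $\sU$ be the open subscheme where $q=0$ defines a smooth divisor on~$Z$. For $n=4$ this divisor is a GM fourfold. For $n=6$ the double cover $y^2=q$ of~$Z$ is a GM sixfold. This defines a morphism $\sU\to\sM$. Let $\Gamma\subset\mathrm{O}(P)$ be the monodromy group over~$\sU_\CC$.

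\subsection{}\label{ss:dense}
We show that $\Gamma$ is Zariski dense in $\mathrm{O}(P_\CC)$. The complement~$\Delta$ of~$\sU_\CC$ is irreducible, being the image of a vector bundle over~$Z_\CC$. A general affine line $q_0+tq_1$ is a Lefschetz pencil on~$Z_\CC$. The loops on it around its points of intersection with~$\Delta$ generate $\pi_1(\sU(\CC))$, and they are conjugate in this group; see \cite[\S3.2]{Vo}. At each of these points the GM variety acquires one ordinary double point, with smooth total space. (For $n=6$ a local equation is $y^2=z_1^2+\dots+z_6^2+t$.) By the Picard--Lefschetz formula, $\Gamma$ is generated by the reflections in the vanishing cycles~$\delta$. These satisfy $(\delta,\delta)=2$ and form a single $\Gamma$-orbit. They lie in~$P$, since classes from~$\Gr$ are invariant.

The vanishing cycles span~$P_\QQ$. For $n=4$ this is Lefschetz's theorem, as $H^4(Z)=H^4(\Gr)$. For $n=6$, the loop $\theta\mapsto e^{i\theta}q$ acts by the covering involution, which is $-1$ on~$P$. So $P$ has no nonzero invariants, that is, no nonzero vector orthogonal to every~$\delta$.

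A nonzero $\Gamma$-stable subspace of~$P_\CC$ pairs nontrivially with some~$\delta$. It therefore contains that~$\delta$, and then all of them. Thus $P_\CC$ is irreducible, and its invariant bilinear form is unique up to a scalar. As the form on~$P$ is indefinite, $\Gamma$ is infinite. By a lemma of Deligne \cite[4.4.2]{De80}, a subgroup of a complex orthogonal group that is generated by the reflections in one of its orbits, consisting of vectors of square~$2$ that span the space, is finite or Zariski dense. So $\Gamma$ is dense. The closure of any subgroup of finite index then contains $\SO(P_\CC)$, which proves~\ref{mon:0}.

\subsection{}
Let $W=W(\Fbar)$, and embed $W$ in~$\CC$. By \cite[XVII, 2.5]{SGA7} there is a Lefschetz pencil $q_0+tq_1$ of quadric sections of~$Z_{\Fbar}$, and we may assume that the member $t=\infty$ is smooth. Thus every singular member has exactly one singular point, this point is off the base locus, and, as $p\neq2$, it is a nondegenerate critical point of $-q_0/q_1$. The lifts of $(q_0,q_1)$ to~$W$ are Zariski dense among complex pairs. So we can choose a lift for which the complex line is general in the sense of~\ref{ss:dense}.

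The scheme of singular points of members of the lifted pencil is proper over~$W$, and it is \'etale over~$W$ because the Hessians are invertible. Hence the singular members lie over finitely many disjoint sections of~$\Aff^1_W$. Let $C\subset\Aff^1_W$ be the complement of these sections. It maps to~$\sU$, and the monodromy group over~$C_\CC$ is~$\Gamma$.

The map $\pi_1(C_{\Fbar})\to\pi_1(C)$ is onto. Indeed, a connected finite \'etale cover $C'\to C$ is tamely ramified along $\PP^1_W\setminus C$, since the generic points of this divisor have characteristic~$0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the normalization of~$\PP^1_W$ in~$C'$ is smooth and proper over~$W$. Its special fibre is thus connected and smooth, and so the open subset $C'_{\Fbar}$ is connected.

A Tate class in $\bP_{\ell,\eta}$ has a finite orbit under $\pi_1(\sM_{\FF_p})$. After a change of base point, it has a finite orbit under $\pi_1(C_{\Fbar})$, hence under $\pi_1(C)$, and hence under~$\Gamma$. By~\ref{ss:dense} it is zero. This proves~\ref{mon:p}.\qed

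\section{Endomorphisms that lift to characteristic $0$}\label{sec:endo}

\subsection{}\label{ss:KS}
Let $L=P\oplus\ZZ^5$, where $\ZZ^5$ has the standard positive definite form. This lattice has signature $(25,2)$ and is self-dual at all odd primes. We recall the Kuga--Satake construction; see \cite[\S2]{AGHM} or \cite[\S3]{MP16}.

Let $H$ be the Clifford algebra of~$L$, in which $v^2=(v,v)$ for $v\in L$, and let $\dagger$ be the anti-involution of~$H$ that is the identity on~$L$. The group $G=\GSpin(L_\QQ)$ consists of the even units that normalize~$L_\QQ$. Conjugation gives a surjection $G\to\SO(L_\QQ)$, written $g\mapsto\bar g$, with kernel~$\mathbb{G}_m$. Both $G$ and~$L$ act on~$H_\QQ$ by left multiplication. Choose orthogonal vectors $v_1,v_2\in L$ whose squares are negative and prime to~$p$. Then $\psi(a,b)=\Tr(av_1v_2b^\dagger)$ is a symplectic form on~$H$, perfect at~$p$, for which left multiplications by $c$ and by~$c^\dagger$ are adjoint. The group~$G$ and the domain
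\[
\bigl\{[z]\in\PP(L_\CC)\bigm|(z,z)=0,\ (z,\bar z)<0\bigr\}
\]
form a Shimura datum with reflex field~$\QQ$, which embeds in the Siegel datum of $(H_\QQ,\psi)$. We use the neat level
\[
K=K_pK^p=\bigl\{g\in G(\Af)\cap(H\otimes\Zhat)^\times\bigm| g\equiv1\bmod4\bigr\},
\]
which is hyperspecial at~$p$.

\subsection{}\label{ss:S}
Let $\sA$ be the moduli scheme over~$\Zp$ of abelian varieties with a polarization and a level~$4$ structure, the dimension and degree being those given by $(H,\psi)$. Let $\sS$ be the normalization of~$\sA$ in $\Sh_K(G)$. It is finite over~$\sA$, and it carries a polarized abelian scheme~$A$. Shrinking~$K^p$ and passing to the limit gives a pro-\'etale $K^p$-torsor $\sS_\infty\to\sS$, over which the Tate modules are trivialized: $T_rA=H\otimes\ZZ_r$ for $r\neq p$.

The group $G(\QQ_\ell)$ acts on~$\sS_\infty$, compatibly with its action on the Siegel tower by isogenies. Thus for $g\in G(\QQ_\ell)$ and a point~$y$ of~$\sS_\infty$ with values in any scheme, there is a quasi-isogeny
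\begin{equation}\label{eq:hecke}
\varphi_g\colon A_{yg}\to A_y
\end{equation}
which is an isomorphism away from~$\ell$, acts as~$g$ on $H\otimes\QQ_\ell$, and respects the polarizations if $g^\dagger g=1$.

The inclusion $L\subset\End(H)$ gives lisse sheaves $\bL_{\ZZ_r}\subset\End(T_rA)$ on~$\sS$ for $r\neq p$, and a variation of Hodge structure $\bL_\B\subset\End(H_1(A,\ZZ))$ on~$\sS_\CC$. At the period point~$[z]$, the Hodge classes of~$\bL_\B$ are the vectors orthogonal to~$z$. We put $\bL_\ell=\bL_{\ZZ_\ell}\otimes\QQ$.

\begin{theorem}[Kisin {\cite[Theorem 2.3.8]{Ki10}}]\label{thm:kisin}
The scheme $\sS$ is smooth over~$\Zp$. If $T$ is a regular and formally smooth $\Zp$-scheme, then every morphism $T_\QQ\to\sS_\infty$ extends to~$T$.
\end{theorem}

\begin{theorem}[Tate \cite{Ta}, Zarhin \cite{Za75}, \cite{Za76}]\label{thm:TZ}
Let $B$ be an abelian variety over a finitely generated field~$k$ of odd characteristic $p\neq\ell$. Then the Galois representation $V_\ell B=T_\ell B\otimes\QQ$ is semisimple, and $\Tate(\End(V_\ell B))=\End(B_{\kbar})\otimes\QQ_\ell$.
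\end{theorem}

\subsection{}
The endomorphisms of~$A$ are represented by a scheme~$\sE$ that is locally of finite type over~$\sS$ and, by rigidity, unramified over~$\sS$. Let $x$ be a geometric point of~$\sS_{\FF_p}$, and let $f\in\End(A_x)$. The strictly henselian local ring of~$\sE$ at $(x,f)$ is then a quotient $\sO_x/I_f$. Its spectrum is the largest closed subscheme of $\Spec(\sO_x)$ over which $f$ extends. We use the same letter for an endomorphism and its $\ell$-adic realization.

\begin{definition}
We call $f$ \emph{liftable} if $f\in\bL_{\ell,x}$ and $\Spec(\sO_x/I_f)$ has a point of characteristic~$0$. Let $N_x\subset\bL_{\ell,x}$ be the $\QQ_\ell$-span of the liftable endomorphisms.
\end{definition}

\begin{lemma}\label{lem:divisor}
If $f$ is liftable, there is a non-unit $h\in\sO_x$ such that $f$ extends over $\sO_x/(h)$.
\end{lemma}

\begin{proof}
Choose a prime~$\mathfrak p$ minimal over~$I_f$ with $p\notin\mathfrak p$. It lies over the generic point of an irreducible component~$D$ of~$\sE_\QQ$. Along~$D$ the universal endomorphism lies in~$\bL_\ell$, since this condition is open and closed on~$\sE$. Take a complex point of~$D$ that lies on no other component. The endomorphism at this point is a Hodge class~$v$ in $\bL_\B\otimes\QQ$. It remains a Hodge class, and hence an endomorphism, on the analytic germ $(z,v)=0$ in~$\sS_\CC$. Therefore $\dim D\geq\dim\sS_\QQ-1$. As $D\to\sS_\QQ$ is quasi-finite, $\mathfrak p$ has height at most~$1$. The ring $\sO_x$ is regular by Theorem~\ref{thm:kisin}, so $\mathfrak p$ is principal, and we take for~$h$ a generator.
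\end{proof}

\begin{theorem}\label{thm:span}
If $N_x$ contains a nonzero isotropic vector, then $N_x=\Tate(\bL_{\ell,x})$.
\end{theorem}

\begin{proof}
\emph{Step 1: a numerical invariant of~$x$.} In this step $x$ is any geometric point of~$\sS_{\FF_p}$. Let $f\neq0$ be a rational combination of liftable endomorphisms. As $f\in\bL_{\ell,x}$, it is fixed by the Rosati involution, which we also denote by~$\dagger$, and $f^2=(f,f)$. So $2\dim(A_x)\cdot(f,f)=\Tr(f^\dagger f)$ is a positive rational number. It follows that $N_x$ is nondegenerate. Let $\pi_x$ be the orthogonal projector of~$\bL_{\ell,x}$ onto~$N_x$, and let $c(x)$ be its $\ell$-adic operator norm with respect to the lattice~$\bL_{\ZZ_\ell,x}$.

Choose a point $y$ of~$\sS_\infty$ over~$x$. It identifies $\bL_{\ell,x}$ with $L\otimes\QQ_\ell$. For $g\in G(\QQ_\ell)$, let $x_g$ be the image of~$yg$ in~$\sS$. The action of~$g$ identifies $\sO_x$ with~$\sO_{x_g}$, and the quasi-isogeny~\eqref{eq:hecke} exists over this ring. Hence, up to powers of~$\ell$, the map $f\mapsto\varphi_g^{-1}f\varphi_g$ matches the liftable endomorphisms at~$x$ with those at~$x_g$. In the trivialization given by~$yg$ we thus have $N_{x_g}=\bar g^{-1}N_x$, and so
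\begin{equation}\label{eq:c}
c(x_g)=\lVert\bar g^{-1}\pi_x\bar g\rVert .
\end{equation}

\emph{Step 2: infinitely many translates.} Endomorphisms are Tate classes, so $N_x\subset\Tate(\bL_{\ell,x})$. Suppose that the inclusion is strict. Then there is a nonzero Tate class $w\in N_x^\perp$. Let $e\in N_x$ be nonzero and isotropic, and put
\[
g_t=1+tew\in H\otimes\QQ_\ell\qquad(t\in\QQ_\ell).
\]
From $e^2=0$ and $ew=-we$ we get $g_t^\dagger=g_{-t}=g_t^{-1}$ and, for $v\in L\otimes\QQ_\ell$,
\[
g_tvg_t^{-1}=v+2t(w,v)e-2t(e,v)w-2t^2(e,v)(w,w)e .
\]
In particular, $g_t\in G(\QQ_\ell)$. Write $x_t=x_{g_t}$. Choose $v\in N_x^\perp$ with $(w,v)=1$. Then $\bar g_t(v)=v+2te$ and $\bar g_t(e)=e$, so
\[
\bar g_t^{-1}\pi_x\bar g_t(v)=2te .
\]
By~\eqref{eq:c} the numbers $c(x_t)$ are unbounded. Hence the set of points~$x_t$ is infinite.

\emph{Step 3: finitely many translates.} Let $U$ be the group scheme with points
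\[
U(R)=\{u\in\End(A_x)\otimes R\mid u^\dagger u=1\}
\]
for $\QQ$-algebras~$R$, and let $K_U=U(\Af)\cap(\End(A_x)\otimes\Zhat)^\times$. The set $U(\QQ)\backslash U(\Af)/K_U$ is finite, as is the case for any linear algebraic group and any compact open subgroup \cite[Theorem~5.1]{Bo63}.

Since $e$ and~$w$ are Tate classes, Theorem~\ref{thm:TZ} gives $g_t\in U(\QQ_\ell)\subset U(\Af)$. Suppose that $g_t=ug_s\kappa$ with $u\in U(\QQ)$ and $\kappa\in K_U$. The quasi-isogeny
\[
\varphi_{g_t}^{-1}\,u\,\varphi_{g_s}\colon A_{x_s}\to A_{x_t}
\]
respects the polarizations. It is an isomorphism at~$\ell$, where it acts on $H\otimes\QQ_\ell$ as~$\kappa_\ell^{-1}$. It is also an isomorphism at every prime $r\neq\ell$, including~$p$, because $u=\kappa_r^{-1}$ is a unit of $\End(A_x)\otimes\ZZ_r$. So the polarized abelian varieties~$A_{x_t}$ fall into finitely many isomorphism classes. Each has finitely many level~$4$ structures, and $\sS\to\sA$ is finite. Hence the set of points~$x_t$ is finite, contradicting Step~2.
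\end{proof}

\section{The period map}\label{sec:period}

\begin{proposition}\label{prop:period}
There exist a connected finite \'etale cover $\sM'\to\sM$, a morphism $\iota\colon\sM'\to\sS$, and an isometry of sheaves on~$\sM'$
\begin{equation}\label{eq:match}
\iota^*\bL_\ell\cong\bP_\ell\oplus\QQ_\ell^5
\end{equation}
which, over some connected component~$M^+$ of~$\sM'_\CC$, comes from an isomorphism of variations of Hodge structure $\iota^*\bL_\B\cong\bP_\B\oplus\ZZ^5$.
\end{proposition}

We first construct a map to the Shimura variety of~$\SO(P)$ over~$\CC$. We then descend it to a number field, and finally extend it to characteristic~$p$.

\subsection{}\label{ss:SO}
Let $\bar K\subset\SO(L)(\Af)$ be the image of~$K$. On complex points, the morphism $\Sh_K(G)\to\Sh_{\bar K}(\SO(L))$ is the quotient by the central subgroup~$\Af^\times$, by Hilbert's Theorem~90. This subgroup acts trivially, because $\Af^\times=\QQ^\times\cdot\{z\in\Zhat^\times\mid z\equiv1\bmod4\}$. So the morphism is an isomorphism.

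The group $\bar K$ is open, and its component at an odd prime~$r$ is $\SO(L)(\ZZ_r)$. It therefore contains
\[
K_\nu=\{g\in\SO(P)(\Zhat)\mid g\equiv1\bmod\nu\}
\]
for some power $\nu\geq4$ of~$2$. Put $S=\Sh_{K_\nu}(\SO(P))$. By functoriality of canonical models we obtain a morphism $j\colon S\to\sS_\QQ$ over~$\QQ$. The representation~$P$ defines a variation~$\bV_\B$ on~$S_\CC$ and a sheaf~$\bV_{\Zhat}$ on~$S$. They come with a bilinear form and a level structure, by which we mean a trivialization modulo~$\nu$. In each realization, $j^*\bL$ is the orthogonal sum of~$\bV$ and five copies of the unit object.

A point of $S(\CC)$ is determined by the fibre of~$\bV_\B$ with its form, Hodge structure and level structure. Indeed, an isomorphism between the fibres at $[z,g]$ and $[z',g']$ is an element $a\in\mathrm{O}(P_\QQ)$ with $a[z]=[z']$, such that $g'^{-1}ag$ preserves $P\otimes\Zhat$ and is the identity modulo~$\nu$. Then $\det(a)\equiv1\bmod4$, so $a\in\SO(P_\QQ)$ and $g'^{-1}ag\in K_\nu$.

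\subsection{}
Let $b\in\sM(\CC)$ be a point with $\bP_{\B,b}=P$. The isomorphisms $P/\nu P\cong\bP_{\ZZ_2}/\nu$ form a finite \'etale cover of~$\sM$, with a tautological point over~$b$. Let $\sM_1$ be the connected component through this point, and let $M^+$ be the component of~$\sM_{1,\CC}$ through it. Then $M^+=\sM_{1,\QQ}\otimes_E\CC$, where the number field $E\subset\CC$ is the field of constants of~$\sM_{1,\QQ}$.

The monodromy over~$M^+$ is trivial modulo~$\nu$, so it lies in~$K_\nu$. We thus have a period map $\rho\colon M^+\to S_\CC$, which is algebraic by Borel's theorem~\cite{Bo72}, and a Hodge isometry $\alpha\colon\bP_\B\to\rho^*\bV_\B$ that preserves the level structures.

\subsection{}
We claim that $\rho$ is defined over~$E$. Let $\sigma\in\Aut(\CC/E)$. The \'etale sheaves, with their forms and level structures, are defined over~$E$. Conjugating by~$\sigma$ therefore gives a morphism $\rho^\sigma\colon M^+\to S_\CC$ and an isometry $\alpha^\sigma\colon\bP_{\Zhat}\to(\rho^\sigma)^*\bV_{\Zhat}$ over~$M^+$ that preserves the level structures. Consider the group of homomorphisms of local systems
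\[
\Lambda=\Hom\bigl(\bP_\B,(\rho^\sigma)^*\bV_\B\bigr).
\]
Taking invariants under the finitely generated group $\pi_1(M^+(\CC))$ commutes with the flat extension $\ZZ\to\Zhat$. So Proposition~\ref{prop:mon}\ref{mon:0} and Schur's lemma give $\Lambda\otimes\Zhat=\Zhat\cdot\alpha^\sigma$. Hence $\Lambda=\ZZ\beta$, with $\beta=u\alpha^\sigma$ for some $u\in\Zhat^\times$.

The isomorphism~$\beta$ multiplies the forms by~$u^2$, so $u^2\in\QQ\cap\Zhat^\times=\{\pm1\}$. As $-1$ is not a square in~$\ZZ_2$, we have $u^2=1$. After changing the sign of~$\beta$ if necessary, the $2$-adic component of~$u$ is~$1$. Then $\beta$ is an isometry that preserves the level structures. By the theorem of the fixed part \cite[Theorem~7.22]{Sc}, $\Lambda$ is at every point a sub-Hodge structure of weight~$0$. Having rank~$1$, it is of type $(0,0)$, so $\beta$ preserves the Hodge structures as well. By~\ref{ss:SO} we conclude that $\rho^\sigma=\rho$, which proves the claim.

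We now regard $\rho$ as a morphism $\sM_{1,\QQ}\to S$, and put $\iota=j\circ\rho$. For a prime~$r$, the only isometries $\bP_{\ZZ_r}\to\rho^*\bV_{\ZZ_r}$ over~$M^+$ are~$\pm\alpha$, again by Schur's lemma. So $\Aut(\CC/E)$ acts on them through a character~$\chi_r$ with values in~$\{\pm1\}$, and on~$\sM_{1,\QQ}$ we have
\begin{equation}\label{eq:twist}
\iota^*\bL_{\ZZ_r}\cong(\bP_{\ZZ_r}\otimes\chi_r)\oplus\ZZ_r^5\qquad(r\neq p).
\end{equation}
Moreover $\chi_2=1$, because $\alpha$ preserves the level structures and $-\alpha$ does not.

\subsection{}
Let $I$ be an inertia group at a generic point of~$\sM_{1,\FF_p}$. It acts on $T_2(\iota^*A)$ through the $2$-adic component of~$K$, and by~\eqref{eq:twist} it acts trivially on $\iota^*\bL_{\ZZ_2}$. So it acts on $T_2(\iota^*A)$ by scalars $z\equiv1\bmod4$. It also preserves the Weil pairing, whence $z^2=1$ and $z=1$. By the criterion of N\'eron--Ogg--Shafarevich, $I$ acts trivially on $T_r(\iota^*A)$ for all $r\neq p$.

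The group $K^p$ acts faithfully on $\prod_{r\neq p}H\otimes\ZZ_r$. So the $K^p$-torsor $\iota^*\sS_\infty$ is unramified along~$\sM_{1,\FF_p}$, and by purity of the branch locus it extends to a pro-\'etale torsor $T\to\sM_1$. The scheme~$T$ is regular and formally smooth over~$\Zp$. By Theorem~\ref{thm:kisin} the morphism $T_\QQ\to\sS_\infty$ extends to~$T$. The extension is $K^p$-equivariant, since $T_\QQ$ is dense in~$T$, and so it descends to a morphism $\iota\colon\sM_1\to\sS$.

Now both $\iota^*\bL_\ell$ and~$\bP_\ell$ are lisse on~$\sM_1$, so \eqref{eq:twist} shows that $\chi_\ell$ is a character of $\pi_1(\sM_1)$. Let $\sM'\to\sM_1$ be the cover, of degree at most~$2$, defined by its kernel. The component~$M^+$ lifts to~$\sM'_\CC$, and $\alpha$ gives~\eqref{eq:match}. This proves Proposition~\ref{prop:period}.\qed

\section{The Tate conjecture for Gushel--Mukai fourfolds and sixfolds}\label{sec:proof}

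\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:l}]
We may replace $k$ by a finite extension. By~\ref{ss:M} we may then assume that $Y$ is the fibre at a $k$-point of~$\sM'$. Let $m$ be the corresponding $\kbar$-point, and let $x=\iota(m)$. The first summand in~\eqref{eq:dec} is spanned by cycles defined over~$k$, so we need only consider~$\bP_{\ell,m}$. By~\eqref{eq:match} this is a subrepresentation of $\End(V_\ell A_x)$, which is semisimple by Theorem~\ref{thm:TZ}. This gives the first assertion.

The group $\Aut(\CC)$ permutes the components of~$\sM'_\CC$ transitively. So any point of~$\sM'_\QQ$ with values in a countable field becomes a point of~$M^+$ under a suitable embedding of that field in~$\CC$. Apply this to the generic point. Each vector $v\in\ZZ^5$ is a Hodge class there, and hence an endomorphism of the geometric generic fibre of~$\iota^*A$. By~\eqref{eq:match} it is Galois invariant, so it is defined over the function field of~$\sM'$. As $\sM'$ is normal, it extends to an endomorphism of~$\iota^*A$ \cite[I.2.7]{FC}. Thus the homomorphism $\sO_x\to\sO_m$ kills~$I_v$. Since $\sO_m$ is a domain of characteristic~$0$, the endomorphism~$v$ of~$A_x$ is liftable.

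It follows that $N_x\supset\QQ_\ell^5$. Every quadratic form in five variables over~$\QQ_\ell$ is isotropic, so Theorem~\ref{thm:span} gives
\[
N_x=\Tate(\bL_{\ell,x})=\Tate(\bP_{\ell,m})\oplus\QQ_\ell^5 .
\]
It therefore suffices to show that, for each liftable $f\in\End(A_x)$, the component $\xi\in\bP_{\ell,m}$ of~$f$ is algebraic.

Let $h\in\sO_x$ be as in Lemma~\ref{lem:divisor}, and let $\mathfrak q\subset\sO_m$ be a prime that is minimal over~$h\sO_m$. By Krull's principal ideal theorem, $\mathfrak q$ has height at most~$1$. The endomorphism~$f$ extends over $\sO_m/\mathfrak q$. Let $\eta$ be a geometric point over~$\mathfrak q$, and view $\xi$ as an element of~$\bP_{\ell,\eta}$. There are two cases.

If $p\in\mathfrak q$, then $\eta$ lies over the generic point of~$\sM_{\FF_p}$. Being an endomorphism of~$A_{\iota(\eta)}$, the class~$f$ is a Tate class at~$\eta$, and hence so is~$\xi$. By Proposition~\ref{prop:mon}\ref{mon:p} we have $\xi=0$.

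If $p\notin\mathfrak q$, we can take for~$\eta$ a complex point of~$M^+$. Then $f$ is a rational Hodge class in $\End(H_1(A_{\iota(\eta)},\QQ))$ that lies in~$\bL_\ell$. So it is a Hodge class in $(\bP_{\B,\eta}\oplus\ZZ^5)\otimes\QQ$, and $\xi$ is a Hodge class on~$\sX_\eta$. By Proposition~\ref{prop:hodge} it is algebraic on~$\sX_\eta$. Algebraic classes specialize to algebraic classes in a smooth projective family \cite[\S20.3]{Fu}, so $\xi$ is algebraic on $\sX_m=Y_{\kbar}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:p}]
This follows from~\ref{main:l} by a standard dimension count. Let $a$ be the number of eigenvalues of Frobenius on $H^{2i}(Y_{\kbar},\QQ_\ell(i))$ that are roots of unity, counted with multiplicity. By semisimplicity, the space of Tate classes in degree~$2i$ has dimension~$a$, and Poincar\'e duality pairs it perfectly with the space of Tate classes in degree $2n-2i$. By~\ref{main:l}, there are cycles $Z_1,\dots,Z_a$ of codimension~$i$ and $Z'_1,\dots,Z'_a$ of dimension~$i$ whose intersection matrix is invertible. Crystalline cycle classes compute the same intersection numbers~\cite{GiMe}. So the crystalline classes of the~$Z_j$ are linearly independent.

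On the other hand, by \cite[Theorem~1]{KM} the linear Frobenius $\Phi=\phi^{[k:\FF_p]}$ on $V=H^{2i}_{\crys}(Y/K_0(k))(i)$ has the same characteristic polynomial as its $\ell$-adic counterpart. Elements of $(V\otimes K_0(k'))^{\phi=1}$ that are independent over~$\QQ_p$ are independent over~$K_0(k')$, and they are fixed by $\Phi^{[k':k]}$. Hence $\dim_{\QQ_p}\Tate(V)\leq a$, and the classes of the~$Z_j$ span $\Tate(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996), 205--248.

\bibitem{AGHM} F.~Andreatta, E.~Goren, B.~Howard and K.~Madapusi Pera, \emph{Height pairings on orthogonal Shimura varieties}, Compos. Math. \textbf{153} (2017), 474--534.

\bibitem{Bo63} A.~Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

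\bibitem{Bo72} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem{CM} A.~Conte and J.~P.~Murre, \emph{The Hodge conjecture for fourfolds admitting a covering by rational curves}, Math. Ann. \textbf{238} (1978), 79--88.

\bibitem{DK} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019), 897--953.

\bibitem{De72} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972), 206--226.

\bibitem{De80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{De81} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 58--79.

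\bibitem{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA~7~II), Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FM1} L.~Fu and B.~Moonen, \emph{Algebraic cycles on Gushel--Mukai varieties}, arXiv:2207.01118.

\bibitem{FM} L.~Fu and B.~Moonen, \emph{The Tate conjecture for even dimensional Gushel--Mukai varieties in characteristic $p\geq5$}, arXiv:2207.01122.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GiMe} H.~Gillet and W.~Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987), 501--538.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA~1), Lecture Notes in Math. \textbf{224}, Springer, 1971.

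\bibitem{GY} H.~Guo and Z.~Yang, \emph{The Tate conjecture for surfaces of geometric genus one---embracing singularities}, arXiv:2501.18541.

\bibitem{HYZ} P.~Hamacher, Z.~Yang and X.~Zhao, \emph{On the Tate conjecture for divisors on varieties with $h^{2,0}=1$ in positive characteristics}, arXiv:2207.11904.

\bibitem{Ja} U.~Jannsen, \emph{Mixed motives and algebraic K-theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

\bibitem{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem{Ki10} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010), 967--1012.

\bibitem{Ki17} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017), 819--914.

\bibitem{LMS} M.~Lieblich, D.~Maulik and A.~Snowden, \emph{Finiteness of K3 surfaces and the Tate conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 285--308.

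\bibitem{MP15} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015), 625--668.

\bibitem{MP16} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824.

\bibitem{Mi} J.~S.~Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{Sc} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Ta} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{Vi} C.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013), 1521--1553.

\bibitem{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem{Za75} Yu.~G.~Zarhin, \emph{Endomorphisms of abelian varieties over fields of finite characteristic}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 272--277.

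\bibitem{Za76} Yu.~G.~Zarhin, \emph{Abelian varieties in characteristic $p$}, Mat. Zametki \textbf{19} (1976), 393--400.

\end{thebibliography}

\end{document}
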